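\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{construction}{Construction}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\K}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}

\begin{document}

\title{Universal dictionaries in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a dictionary in an arbitrary Banach space. We prove that either the least $m$-term deviations of all elements decay exponentially, or $D$ becomes universal after countably many of its own finite linear combinations are added to it. Here universal means that every strictly decreasing null sequence is exactly the sequence of $m$-term deviations of some element. This strengthens both the dichotomy and the existence theorem proved by Borodin and Kopeck\'a in Hilbert space. It follows that every Banach space with an infinite dimensional separable quotient has a universal dictionary. For spaces of nontrivial type this condition is also necessary.
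\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space over $\K=\mathbb R$ or $\mathbb C$, with unit sphere $S(X)$. A set $D\subset S(X)$ with dense linear span is called a {\it dictionary}. We write $\Sigma_m(D)$ for the set of linear combinations of at most $m$ elements of $D$, so that $\Sigma_0(D)=\{0\}$. The $m$-term deviations of $x\in X$ are
$$
\sigma_m(x,D)=\dist(x,\Sigma_m(D)),\qquad m=0,1,2,\dots
$$
A null sequence $(d_m)_{m=0}^\infty$ is {\it admissible} if for each $m$
\begin{equation}\label{adm}
d_m>d_{m+1}\ge0\quad\text{or}\quad d_m=d_{m+1}=0.
\end{equation}
We call $D$ {\it universal} if every admissible sequence equals $(\sigma_m(x,D))_{m=0}^\infty$ for some $x\in X$. Thus a universal dictionary is one for which the nonlinear analogue of Bernstein's lethargy theorem holds.

Borodin and Kopeck\'a \cite{BK} proved two general theorems on these sequences in Hilbert space. The first \cite[Theorem 1]{BK} is a dichotomy: if the deviations do not decay exponentially, then every null sequence is dominated by the deviations of some element. Domination cannot be replaced by equality, as they showed for orthonormal bases, step functions, and rational functions in $H^2$. The second \cite[Theorem 3]{BK} says that an infinite dimensional Hilbert space nevertheless has a universal dictionary.

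The dichotomy is known to hold in Banach spaces. This follows from the work of Almira and Oikhberg \cite[Sections 3 and 4]{AO}, which builds on a theorem of Brudnyi \cite[Theorem 4.5.12]{BrK}. These results give inequalities only. As for universal dictionaries outside Hilbert space, we know only of particular examples, such as the basis of $c_0$ mentioned in \cite{BK}.

In Theorem~\ref{main} we show that for every dictionary $D$ in every Banach space, either
\begin{enumerate}
\item[(i)] the deviations of all elements decay exponentially, or
\item[(ii)] $D\cup G$ is universal for some countable set $G\subset S(X)\cap\spn D$.
\end{enumerate}
Since $\sigma_m(x,D)\ge\sigma_m(x,D\cup G)$, this contains the earlier dichotomy. It is new in Hilbert space as well: each of the three dictionaries just listed can be completed to a universal one. Remarks~\ref{smooth} and~\ref{finite} show that, in general, the class of sequences cannot be enlarged and $G$ cannot be taken finite. In Theorem~\ref{touch} we show that in case (ii) the dictionary $D$ itself already gives domination with infinitely many exact equalities.

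In Theorem~\ref{spaces} we deduce that a universal dictionary exists in every Banach space with an infinite dimensional separable quotient. This covers all infinite dimensional separable, reflexive and dual spaces. For spaces of type $p>1$ we prove the converse. We do not decide whether a space without such a quotient can have a universal dictionary.

The construction in \cite{BK} rests on orthogonal decompositions. We replace them by sign symmetries that appear in iterated limits. These come from the spreading models of Brunel and Sucheston \cite{BS} and from approximate eigenvectors, as in Lemberg's proof of Krivine's theorem \cite{L}. Two devices are taken from \cite{BK}. One is to hide a vector in the span of a group of vectors so that the whole group is needed to recover it. The other is to pass from approximate to exact deviations by a fixed point theorem, which goes back to Pekarski\u{\i} \cite{Pek}.

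\section{Dichotomy}

For a fixed dictionary $D$ we write $\Sigma_m=\Sigma_m(D)$ and $\sigma_m(x)=\sigma_m(x,D)$. The functions $\sigma_m$ are $1$-Lipschitz and satisfy
\begin{equation}\label{sub}
\sigma_m(\lambda x)=|\lambda|\sigma_m(x),\qquad
\sigma_{m+n}(x+y)\le\sigma_m(x)+\sigma_n(y).
\end{equation}
Every finite dimensional subspace of $\spn D$ lies in some $\Sigma_n$. Put
$$
\theta_k=\sup\{\sigma_k(x):x\in S(X)\}.
$$
We call $D$ {\it slow} if $\theta_k=1$ for all $k$. In this case, for every $k$ there is a unit vector $x\in\spn D$ with $\sigma_k(x)\ge1/2$. In Hilbert space $\theta_k^2=1-\rho(D_k)^2$ in the notation of \cite{BK}, so the two cases below are those of \cite[Theorem 1]{BK}.

\begin{theorem}\label{main}
Let $D$ be a dictionary in a real or complex Banach space $X$.
\begin{enumerate}
\item[(i)] If $\theta_k<1$ for some $k\ge1$, then $\sigma_m(x)\le\theta_k^{[m/k]}\|x\|$ for all $x$ and $m$, and no dictionary containing $D$ is universal.
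\item[(ii)] If $D$ is slow, then there is a countable set $G\subset S(X)\cap\spn D$ such that for every admissible sequence $(d_m)$ some $x\in X$ satisfies
$$
\sigma_m(x,D\cup G)=d_m,\qquad m=0,1,2,\dots
$$
\end{enumerate}
\end{theorem}

Part (i) is known \cite{AO}. Indeed, $\sigma_{n+k}(x)\le\sigma_k(x-y)\le\theta_k\|x-y\|$ for $y\in\Sigma_n$, so $\sigma_{n+k}(x)\le\theta_k\sigma_n(x)$. Enlarging $D$ can only decrease the deviations. Part (ii) is proved in the next section. It uses the following form of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{PM}
Let $K=\prod_n[a_n,b_n]$ be a finite or countable product of compact intervals, and let $\varphi_n:K\to\mathbb R$ be continuous. Assume that $\varphi_n(\lambda)\le0$ if $\lambda_n=a_n$, and $\varphi_n(\lambda)\ge0$ if $\lambda_n=b_n$. Then the functions $\varphi_n$ have a common zero.
\end{lemma}

\begin{proof}
Consider the map $K\to K$ whose $n$-th coordinate is the point of $[a_n,b_n]$ nearest to $\lambda_n-\varphi_n(\lambda)$. By the Schauder--Tychonoff theorem it has a fixed point $\lambda$. If $\varphi_n(\lambda)>0$, then $\lambda_n=a_n$, and if $\varphi_n(\lambda)<0$, then $\lambda_n=b_n$. Both contradict the assumptions.
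\end{proof}

The lemma also gives a result for $D$ itself. Brudnyi's theorem provides $x$ with $\sigma_m(x)\ge d_m$ for all $m$ and $\sigma_m(x)\le Cd_m$ infinitely often, provided that $(d_m)$ is convex and $\inf_m\sup\{\sigma_m(y):y\in\Sigma_{m+1}\cap S(X)\}>0$. Both assumptions can be dropped, and one can take $C=1$.

\begin{theorem}\label{touch}
Let $D$ be slow and let $(d_m)$ be a positive non-increasing null sequence. Then there is $x\in X$ such that $\sigma_m(x)\ge d_m$ for all $m$, with equality for infinitely many $m$.
\end{theorem}

\begin{proof}
Put $n_0=0$. Given $n_k$ and $u_0,\dots,u_{k-1}\in\spn D$, choose $m_k\ge n_k$ with $\spn\{u_0,\dots,u_{k-1}\}\subset\Sigma_{m_k}$. Then choose $n_{k+1}>m_k$ with $d_{n_{k+1}}\le d_{m_k}/8$, and a unit vector $u_k\in\spn D$ with $\sigma_{2n_{k+1}}(u_k)\ge1/2$. For $0\le\lambda_k\le4d_{n_k}$ set
$$
x(\lambda)=\sum_k\lambda_ku_k,\qquad
\varphi_k(\lambda)=\min_{n_k\le m<n_{k+1}}\bigl(\sigma_m(x(\lambda))-d_m\bigr).
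$$
We have $\sum_{j>k}\lambda_j\le d_{m_k}$. So $\lambda_k=0$ implies $\sigma_{m_k}(x(\lambda))\le d_{m_k}$. If $\lambda_k=4d_{n_k}$ and $n_k\le m<n_{k+1}$, then
$$
\sigma_m(x(\lambda))\ge\lambda_k\sigma_{m+m_k}(u_k)-d_{m_k}\ge d_{n_k}\ge d_m.
$$
Lemma~\ref{PM} gives a common zero $\lambda$ of the $\varphi_k$, and we take $x=x(\lambda)$.
\end{proof}

The next two remarks show the sharpness of Theorem~\ref{main}(ii).

\begin{remark}\label{smooth}
If $X$ is uniformly smooth, then $(\sigma_m(x))$ is admissible for every dictionary and every $x\in X$.
\end{remark}

\begin{proof}
Suppose that $\sigma_m(x)=\sigma_{m+1}(x)=d>0$. Take $y_n\in\Sigma_m$ with $\|x-y_n\|\to d$, and let $f_n$ be the norming functional of $x-y_n$. Let $v_n$ be either $y_n$ or a fixed element of $D$. The sequence $(v_n)$ is bounded, so uniformly in $n$
$$
d\le\|x-y_n-\lambda v_n\|=\|x-y_n\|-\Re\bigl(\lambda f_n(v_n)\bigr)+o(|\lambda|),\qquad\lambda\to0.
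$$
Hence $f_n(v_n)\to0$. Since $\spn D$ is dense, also $f_n(x)\to0$. Thus $\|x-y_n\|=f_n(x)-f_n(y_n)\to0$, a contradiction.
\end{proof}

\begin{remark}\label{finite}
The union of an orthonormal basis of $\ell_2$ and a finite set of unit vectors is never universal.
\end{remark}

\begin{proof}
For non-proportional elements $g,g'$ of this union, $|\langle g,g'\rangle|$ is bounded away from $1$. So there is $C$ such that each unit vector $h\in\Sigma_2$ has the form $\lambda g+\mu g'$ with $|\lambda|+|\mu|\le C$. Then $|\langle h,g\rangle|$ or $|\langle h,g'\rangle|$ is at least $1/C$, whence $\sigma_1(h)^2\le1-C^{-2}$. For small $\eps$ the sequence $1,1-\eps,0,0,\dots$ is therefore not realized.
\end{proof}

\section{Universal extension of a slow dictionary}\label{ext}

In this section $D$ is slow. The new vectors will be indexed by a tree which records finite pieces of admissible sequences.

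A {\it card} is a finite sequence $(d_m)_{m=N}^{N'}$ of rationals, where $0\le N<N'$, which satisfies (\ref{adm}) for $N\le m<N'$. A card {\it follows} another if its first index and first term are the last index and last term of the other. Fix a tree with vertices $0,1,2,\dots$ and root $0$, in which each $j\ge1$ has a parent $j^-<j$ and carries a card $(d^j_m)_{m=N_j}^{N'_j}$, subject to these rules. The children of the root carry the cards with first index $0$. The children of $i\ge1$ carry the cards that follow the card of $i$. At each vertex, every permitted card is carried by infinitely many children. We write
$$
I_j=\{N_j,\dots,N'_j-1\},\qquad t_j=d^j_{N_j},\qquad t'_j=d^j_{N'_j},
$$
and put $I_0=\emptyset$, $N_0=0$. Thus $t_j=t'_i$ when $j^-=i\ge1$.

Fix a sequence $(p_j)_{j\ge1}$ of positive integers in which every positive integer occurs infinitely often. For $j\ge1$ let $Y_j$ be the vector space with the ordered basis
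$$
w_j;\qquad v_{j,m}\ (m\in I_j);\qquad z_{j,m}\ (m\in I_{j^-});\qquad h_{j,l}\ (1\le l<p_j).
$$
Let $H_j$ be the span of the $h_{j,l}$, and let $Y$ be the algebraic direct sum of the $Y_j$. For $a\in Y$ we denote by $a_j$ its component in $Y_j$, and by $|a_j|$ the largest modulus of a coordinate of $a_j$.

The following substitute for orthogonality is established in the Appendix.

\begin{construction}\label{con}
There are a linear map $T:Y\to\spn D$ and, for each $j\ge1$, subspaces $E_{j,0}\subset E_{j,1}\subset\dots$ of $Y_j$ with these properties.
\begin{enumerate}
\item[(a)] The elements of $E_{j,m}$ have zero $h$-coordinates, $E_{j,m}=\{0\}$ for $m<N_{j^-}$, and $w_j\in E_{j,m}$ for $m\ge N'_j$. Also $\|Tw_j\|\le4$.
\item[(b)] If $\nu^-=\kappa\ge1$ and $m\in I_\kappa$, then for some $e\in E_{\kappa,m}\oplus E_{\nu,m}$
$$
\|T(t_\kappa w_\kappa+t_\nu w_\nu-e)\|\le d^\kappa_m+2^{-\kappa}.
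$$
\item[(c)] Let $\kappa\ge1$, let $a\in Y$ have at most $\kappa$ non-zero components $a_j$ with $j>\kappa$, and let $\Gamma=\max_{j\ge\kappa}|a_j|$. Then
$$
\sigma_\kappa(Ta)\ge(1-2^{-\kappa})\Gamma.
$$
\item[(d)] Assume in (c) also that $a=t_\kappa w_\kappa+t_\nu w_\nu-e$, where $\nu^-=\kappa$, $m\in I_\kappa$, and $e_j\in E_{j,m}+H_j$ for all $j\ge\kappa$. Then
$$
\sigma_\kappa(Ta)\ge d^\kappa_m-2^{-\kappa}\Gamma.
$$
\end{enumerate}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
1. We define $G$. Let $\EE_m$ be the set of all $e\in Y$ which have at most $m+2$ non-zero components and satisfy $e_j\in E_{j,m}$ for every $j$. These sets increase with $m$, and each is a countable union of finite dimensional subspaces. Choose
$$
s(j)\in\EE_{p_j}\cap(Y_1\oplus\dots\oplus Y_j),\qquad\|Ts(j)\|\le2^{-j},
$$
so that for each $m\ge1$ the scalar multiples of the vectors $Ts(j)$ with $p_j=m$ are dense in $T\EE_m$. To do this, take a countable subset of $\EE_m$ with dense image, assign its members to distinct sufficiently large $j$ with $p_j=m$, and rescale them. For unused $j$ put $s(j)=0$.

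The $j$-th {\it group} consists of the $p_j$ vectors
$$
Th_{j,1},\ \dots,\ Th_{j,p_j-1},\quad T\bigl(s(j)+h_{j,1}+\dots+h_{j,p_j-1}\bigr).
$$
Let $G$ consist of the non-zero vectors of all groups, normalized, and put $D'=D\cup G$. Since $Ts(j)\in\Sigma_{p_j}(D')$,
\begin{equation}\label{cheap}
T\EE_m\subset\overline{\Sigma_m(D')},\qquad m\ge1.
\end{equation}

2. Let $\nu^-=\kappa\ge(m+2)^2$, $m\in I_\kappa$ and $e\in\EE_m$. We claim that
\begin{equation}\label{lower}
\sigma_m\bigl(T(t_\kappa w_\kappa+t_\nu w_\nu-e),D'\bigr)\ge\frac{d^\kappa_m}{1+6\cdot2^{-\kappa}}.
\end{equation}
Take $y\in\Sigma_m(D')$. Sorting its terms by groups, we get
$$
y=y_0+\sum_{j\in J}T(\lambda_js(j)+\eta_j),\qquad y_0\in\Sigma_m(D),\quad\eta_j\in H_j,\quad\#J\le m,
$$
where $\lambda_j$ is the coefficient of the last vector of the $j$-th group. Put $J'=\{j\in J:j\ge\kappa,\ p_j>m\}$ and
$$
a=t_\kappa w_\kappa+t_\nu w_\nu-e-\sum_{j\in J\setminus J'}\lambda_js(j)-\sum_{j\in J}\eta_j,\qquad\Gamma=\max_{j\ge\kappa}|a_j|.
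$$
For $j\in J\setminus J'$, either $s(j)\in\EE_m$ or all non-zero components of $s(j)$ precede $\kappa$. So $a$ has at most $1+(m+1)(m+2)+m\le\kappa$ non-zero components beyond $\kappa$, and both (c) and (d) apply to $a$.

Let $j\in J'$ and $\lambda_j\ne0$. Since $p_j>m$, some vector $Th_{j,l}$ of the group is not used in $y$. The coordinate of $a$ at $h_{j,l}$ is then $-\lambda_j$, so $|\lambda_j|\le\Gamma$. Therefore
\begin{align*}
\rho&:=\|T(t_\kappa w_\kappa+t_\nu w_\nu-e)-y\|\\
&=\Bigl\|Ta-y_0-\sum_{j\in J'}\lambda_jTs(j)\Bigr\|\ge\sigma_\kappa(Ta)-2^{1-\kappa}\Gamma.
\end{align*}
By (c), $\rho\ge(1-3\cdot2^{-\kappa})\Gamma\ge\Gamma/2$. By (d),
$$
\rho\ge d^\kappa_m-3\cdot2^{-\kappa}\Gamma\ge d^\kappa_m-6\cdot2^{-\kappa}\rho.
$$
This proves (\ref{lower}).

3. Let $(d_m)$ be admissible. We may assume $d_0>0$. Given any positive numbers $\eps_m$, we find $x\in X$ and subspaces $X_0\subset X_1\subset\dots$ with $X_m\subset T\EE_m$, such that for all $m$
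\begin{equation}\label{approx}
\dist(x,X_m)<d_m+\eps_m,\qquad\inf_{y\in X_m}\sigma_m(x-y,D')\ge d_m-\eps_m,
\end{equation}
and $x\in X_m$ whenever $d_m=0$.

There is a rational admissible sequence with the same zeros whose $m$-th term is within $\eps_m/2$ of $d_m$. So in this step we may assume that all $d_m$ are rational. Choose $0=n_1<n_2<\dots$ so that
\begin{equation}\label{tail}
4\sum_{l\ge k+2}d_{n_l}<\eps_m/2\qquad\text{for }k\ge1,\ m<n_{k+1}.
\end{equation}
This can be done with any $n_2\ge1$. If the sequence has zeros, we take for $n_2$ the index of the first one. Next choose a branch $0,i_1,i_2,\dots$ of the tree in which $i_k$ carries the card $(d_m)_{m=n_k}^{n_{k+1}}$ and is so large that
$$
i_k\ge(m+2)^2,\qquad(1+6d_0)2^{-i_k}<\eps_m/2\qquad\text{for }m<n_{k+1}.
$$
Define
$$
x=\sum_{l\ge1}d_{n_l}Tw_{i_l},\qquad X_m=T\Bigl(\bigoplus_{l\ge1}E_{i_l,m}\Bigr).
$$

Let $n_k\le m<n_{k+1}$. Then $k\le m+1$, and $E_{i_l,m}=\{0\}$ for $l>k+1$. Hence $X_m\subset T\EE_m$. By (a) and (\ref{tail}), the first $k-1$ terms of $x$ belong to $X_m$, and the terms with $l\ge k+2$ have total norm less than $\eps_m/2$. The two remaining terms add up to $T(t_\kappa w_\kappa+t_\nu w_\nu)$ with $\kappa=i_k$ and $\nu=i_{k+1}$. Now (b) and (\ref{lower}) give (\ref{approx}). If $d_m=0$, then $m\ge n_2$ and $x=d_0Tw_{i_1}\in X_m$.

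4. It remains to make the deviations exact. Let $M=\{m:d_m>0\}$ and $\gamma_m=d_m-d_{m+1}$. For $m\in M$ choose $\mu_m\in(0,1]$ decreasing so fast that
$$
4d_0\sum_{n\in M,\ n>m}\mu_n\le\mu_m\gamma_m/2.
$$
Apply step 3 with a positive non-increasing sequence $(\eps_m)$ such that $\eps_m\le\mu_m\gamma_m/6$ for $m\in M$. Take $y_m\in X_m$ with $\|x-y_m\|<d_m+\eps_m$. Then $\|y_{n+1}-y_n\|\le4d_0$, so
$$
x(\lambda)=x-y_0+\sum_{n\in M}\lambda_n(y_{n+1}-y_n)
$$
is continuous on $\prod_{n\in M}[-\mu_n,\mu_n]$. For $m\in M$ we can write
$$
x(\lambda)=y+(1+\lambda_m)(x-y_m)-\lambda_m(x-y_{m+1})+r,
$$
where $y\in X_m$, $y=0$ if $m=0$, and $\|r\|\le\mu_m\gamma_m/2$.

If $\lambda_m=-\mu_m$, then by (\ref{cheap})
\begin{align*}
\sigma_m(x(\lambda),D')&\le(1-\mu_m)(d_m+\eps_m)+\mu_m(d_{m+1}+\eps_m)+\|r\|\\
&\le d_m+\eps_m-\mu_m\gamma_m/2\le d_m.
\end{align*}
If $\lambda_m=\mu_m$, then by (\ref{approx})
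\begin{align*}
\sigma_m(x(\lambda),D')&\ge(1+\mu_m)(d_m-\eps_m)-\mu_m(d_{m+1}+\eps_m)-\|r\|\\
&\ge d_m-3\eps_m+\mu_m\gamma_m/2\ge d_m.
\end{align*}
Lemma~\ref{PM} gives $\lambda$ with $\sigma_m(x(\lambda),D')=d_m$ for all $m\in M$. For $m\notin M$ we have $x(\lambda)\in X_m$, so the deviation is $0=d_m$ by (\ref{cheap}).
\end{proof}

\section{Spaces with a universal dictionary}

By Theorem~\ref{main}, a space has a universal dictionary if and only if it has a dictionary for which $\theta_k\not\to0$. In particular, this property does not change under equivalent renorming.

We use two classical results. By the theorem of Ovsepian and Pe\l czy\'nski \cite{OP}, every infinite dimensional separable Banach space has a biorthogonal system $(e_n,e_n^*)_{n\ge1}$ such that $\|e_n\|=1$, $\sup_n\|e_n^*\|<\infty$, and $\spn\{e_n\}$ is dense. By the theorem of Saxon and Wilansky \cite{SW}, a Banach space with a dense non-barrelled subspace has an infinite dimensional separable quotient.

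\begin{theorem}\label{spaces}
If a Banach space $X$ has an infinite dimensional separable quotient, then it has a universal dictionary, which can be taken countable if $X$ is separable. Conversely, if $X$ has type $p>1$ and has a universal dictionary, then it has an infinite dimensional separable quotient.
\end{theorem}

\begin{proof}
Let $R$ be the quotient map, and take a system $(e_n,e_n^*)$ as above in the quotient, with $\|e_n^*\|\le C$. Let $D$ be the set of all $g\in S(X)$ for which $Rg$ is a multiple, possibly zero, of some $e_n$. Its span is $R^{-1}(\spn\{e_n\})$, which is dense since $R$ is open. If $X$ is separable, take instead $R=Id$ and $D=\{e_n\}$.

Choose $x$ with $Rx=\sum n^{-2}e_n$. For each $y\in\Sigma_m$ there is $n\le m+1$ with $e_n^*(Ry)=0$. Hence $\sigma_m(x)\ge C^{-1}(m+1)^{-2}$. This excludes case (i) of Theorem~\ref{main}, so case (ii) applies.

For the converse, let $K$ be the closed absolutely convex hull of a universal dictionary $D$. We use Maurey's sampling argument \cite{P}. An absolutely convex combination $x$ of elements of $D$ is the mean of a finitely valued random vector in $\Sigma_1$ of norm at most $1$. For independent copies $g_1,\dots,g_m$ of this vector, symmetrization and the type $p$ inequality give
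$$
\sigma_m(x)\le\mathbb E\Bigl\|x-\frac1m\sum_{i=1}^mg_i\Bigr\|\le C(X)\,m^{1/p-1}.
$$
This bound extends to $K$. Since $D$ is slow, $K$ contains no ball centered at $0$. Thus $K\cap\spn D$ is a barrel in the dense subspace $\spn D$ which is not a neighborhood of zero, and \cite{SW} applies.
\end{proof}

Every infinite dimensional dual space has an infinite dimensional separable quotient \cite{ADK}. According to the recent preprint \cite{O}, the existence of such quotients in all infinite dimensional Banach spaces is independent of ZFC, relative to the consistency of a measurable cardinal; see also \cite{A}. Given that result, Theorem~\ref{spaces} makes it relatively consistent that every infinite dimensional Banach space has a universal dictionary. We do not know whether this can be proved in ZFC. Such a proof would solve the separable quotient problem for spaces of nontrivial type.

\section{Appendix: special vectors}

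Here we carry out Construction~\ref{con} for a slow dictionary $D$.

Fix a free ultrafilter on $\NN=\{1,2,\dots\}$; the limits below are taken along it. Let $\Omega$ be the set of all sequences $\omega=(\omega_0,\omega_1,\dots)$ in $\NN$, and put
$$
\tau\omega=(\omega_0,\omega_2,\omega_3,\dots).
$$
A real or $X$-valued function of variables $\omega^1,\dots,\omega^k\in\Omega$ is {\it tame} if it is bounded and, for some $\ell:\NN\to\NN$, depends only on the entries $\omega^i_l$ with $l\le\ell(\omega^i_0)$. For a real tame function of one variable set
$$
\Lim f=\lim_{\omega_0}\lim_{\omega_1}\dots\lim_{\omega_{\ell(\omega_0)}}f(\omega).
$$
For several variables we apply this operation first to $\omega^k$, then to $\omega^{k-1}$, and so on. The intermediate functions are tame.

The operation $\Lim$ is monotone and commutes with continuous functions of finitely many arguments. It is not affected by dummy variables or entries. In particular, it does not change when any of the variables $\omega^i$ are replaced by $\tau\omega^i$. For finitely many real tame functions $f_s$ we have $\Lim\max_s|f_s-\Lim f_s|=0$, and so
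\begin{equation}\label{point}
\inf_{\Omega^k}\ \max_s|f_s-\Lim f_s|=0.
\end{equation}

For a tame $X$-valued function $f$ put
$$
\|f\|_*=\Lim\|f\|,\qquad Q(f)=\inf_L\ \Lim\sigma_L(f).
$$
By (\ref{sub}) both are seminorms, and $Q\le\|\cdot\|_*$. Call a tame function {\it short} if all its values lie in a single $\Sigma_L$. Short functions form a linear space on which $Q$ vanishes, and
\begin{equation}\label{lift}
Q(f)=\inf\{\|f-c\|_*:c\text{ is short}\}.
\end{equation}
To approach the infimum, take $L$ large and $c=\pi\circ f$, where $\pi(x)$ is an almost nearest point to $x$ in $\Sigma_L$. This $c$ depends only on the entries on which $f$ depends.

\begin{lemma}\label{odd}
There is a tame $u:\Omega\to\spn D$ such that $\|u(\omega)\|\le4$ for all $\omega$, $Q(u)=1$, and $\|u+u\circ\tau\|_*=0$.
\end{lemma}

\begin{proof}
Take unit vectors $x_n\in\spn D$ with $\sigma_n(x_n)\ge1/2$. For fixed $n$ and $L$, (\ref{sub}) gives $\sigma_L(x_n-x_{n'})\ge1/2$ for all large $n'$. Hence $Q(x_{\omega_k}-x_{\omega_{k+1}})\ge1/2$.

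For a finitely supported real sequence $a$ let $f_a(\omega)=\sum_{l\ge1}a_lx_{\omega_l}$. Replacing $\omega_l$ by $\omega_{l+1}$ for all $l>k$, or for all $l\ge k$, does not change $Q(f_a)$. The two functions so obtained differ by $a_k(x_{\omega_k}-x_{\omega_{k+1}})$. Thus
$$
\tfrac14\max_l|a_l|\le Q(f_a)\le\sum_l|a_l|.
$$
Put $\Delta f=f+f\circ\tau$. For $a_l=(-1)^l\max\{0,n-|l-n|\}$ we get $Q(f_a)\ge n/4$ and $Q(\Delta^2f_a)\le4$. So the ratio $Q(\Delta f_a)/Q(f_a)$, over all $a\ne0$, is not bounded away from zero.

For each $j\in\NN$ choose $a$ with $Q(f_a)=1$ and $Q(\Delta f_a)\le1/(2j)$. By (\ref{lift}) there is a short $c$ with $\|f_a-c\|_*<2$. Let $g_j$ equal $f_a-c$ where the norm of the latter is at most $2$, and let it be $0$ elsewhere. The indicator of the exceptional set has $\Lim$ equal to $0$, so $Q(g_j-f_a)=0$. The function
$$
u_j=\frac1j\sum_{l=0}^{j-1}(-1)^lg_j\circ\tau^l
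$$
depends on finitely many of $\omega_1,\omega_2,\dots$, and satisfies $\|u_j\|\le2$ and $\|\Delta u_j\|\le4/j$ everywhere. Also $Q(u_j-g_j)\le1/2$, whence $Q(u_j)\ge1/2$.

The tame function $\tilde u(\omega)=u_{\omega_0}(\omega)$ therefore has $Q(\tilde u)\ge1/2$ and $\|\Delta\tilde u\|_*=0$. We take $u=\tilde u/Q(\tilde u)$.
\end{proof}

For $a\in\K^k$ and $\xi=(\xi^1,\dots,\xi^k)\in\Omega^k$ define
$$
U(a,\xi)=\sum_{l=1}^ka_lu(\xi^l),\qquad q(a)=Q(U(a,\cdot)).
$$
We write $q(a,b)$ for the value of $q$ on the vector $a$ followed by one more coordinate $b$. Replacing $\xi^l$ by $\tau\xi^l$ shows that $q$ is invariant under changing the sign of a coordinate. Consequently,
\begin{equation}\label{erase}
\text{$q$ does not increase when coordinates are replaced by zeros.}
\end{equation}
In particular $q(a)\ge\max_l|a_l|$, with equality if only one coordinate is non-zero.

By (\ref{lift}), subtracting a short function brings the norm down nearly to $q$. We need this correction to have sign symmetries as well. Below, $\tau$ acts on $\Omega^k$ coordinatewise.

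\begin{lemma}\label{corr}
Let $a\in\K^k$, $b\in\K$ and $\delta>0$. There are short functions $c',c''$ of $(\xi,\omega)\in\Omega^k\times\Omega$ such that
$$
\|U(a,\xi)+bu(\omega)-c'-c''\|_*\le q(a,b)+\delta,
$$
and each of the functions
$$
c'(\tau\xi,\omega)+c'(\xi,\omega),\quad c'(\xi,\tau\omega)-c'(\xi,\omega),\quad c''(\xi,\tau\omega)+c''(\xi,\omega)
$$
has norm at most $\delta$ everywhere.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the commuting substitution operators $\xi\mapsto\tau\xi$ and $\omega\mapsto\tau\omega$. They preserve $\|\cdot\|_*$ and shortness. For $f=U(a,\xi)+bu(\omega)$ we have $\|f+ABf\|_*=\|f-B^2f\|_*=0$. Take a short $c_0$ with $\|f-c_0\|_*\le q(a,b)+\delta$. The same inequality then holds for the short function
$$
c=\frac1{n^2}\sum_{r,s=0}^{n-1}(-AB)^rB^{2s}c_0.
$$
By telescoping, $(1+AB)c$ and $(1-B^2)c$ tend to $0$ uniformly as $n\to\infty$. Put $c'=(1+B)c/2$ and $c''=(1-B)c/2$. Then
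\begin{gather*}
2(1+A)c'=(1+B)(1+AB)c+A(1-B^2)c,\\
2(1-B)c'=2(1+B)c''=(1-B^2)c,
\end{gather*}
so it suffices to take $n$ large.
\end{proof}

\begin{proof}[Proof of Construction~\ref{con}]
Using its ordered basis, we identify $Y_j$ with $\K^{k_j}$. The first coordinate corresponds to $w_j$.

1. We first find subspaces $V_{j,m}$ of $W_j=\spn\{w_j,\ v_{j,n}:n\in I_j\}$, increasing with $m$, such that $V_{j,m}=\{0\}$ for $m<N_j$, $V_{j,m}=W_j$ for $m\ge N'_j$, and
\begin{equation}\label{carve}
\min_{v\in V_{j,m}}q(t_jw_j-v,t'_j)=d^j_m,\qquad m\in I_j.
\end{equation}
Let $\varphi(V)$ denote this minimum for a subspace $V$. Then $\varphi(\{0\})\ge t_j$, and $\varphi(V)=t'_j$ if $w_j\in V$.

We proceed by induction on $m\in I_j$. The preceding subspace $V$ (which is $\{0\}$ for $m=N_j$) lies in $\spn\{w_j,\ v_{j,n}:n<m\}$ and satisfies $\varphi(V)\ge d^j_m\ge t'_j$. If $w_j\in V$, we take $V_{j,m}=V$. Otherwise the subspaces
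$$
V(s)=V+\K\bigl(sw_j+(1-s)v_{j,m}\bigr),\qquad0\le s\le1,
$$
have constant dimension, so $\varphi(V(s))$ is continuous. It equals $\varphi(V)$ at $s=0$ by (\ref{erase}), and $t'_j$ at $s=1$. An intermediate value of $s$ gives $V_{j,m}$.

Fix $r_{j,m}\in t_jw_j+V_{j,m}$ with $q(r_{j,m},t'_j)=d^j_m$ for $m\in I_j$. For all $m\ge0$ set
$$
E_{j,m}=V_{j,m}+\spn\{z_{j,n}:n\in I_{j^-},\ n\le m\}.
$$

2. Let $\delta_i=16^{-i}$. For $i\ge1$ and $m\in I_i$, let $c'_{i,m}$ and $c''_{i,m}$ be given by Lemma~\ref{corr} with $a=r_{i,m}$, $b=t'_i$ and $\delta=\delta_i^2/N'_i$. The function
$$
R_{i,m}(\xi,\omega)=U(r_{i,m},\xi)+t'_iu(\omega)-c'_{i,m}(\xi,\omega)-c''_{i,m}(\xi,\omega)
$$
satisfies $\|R_{i,m}\|_*\le d^i_m+\delta_i$.

The map $T$ depends on points $\xi_j\in\Omega^{k_j}$, to be chosen in step 3. Let $a_j\in Y_j$, let $i=j^-$, and let $a_{j,m}$ be the coordinate of $a_j$ at $z_{j,m}$. We set
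$$
Ta_j=U(a_j,\xi_j)+C'(a_j)+C''(a_j),
$$
where
$$
C'(a_j)=\delta_i^{-1}\sum_{m\in I_i}a_{j,m}\,c'_{i,m}(\xi_i,\xi_j^1),
$$
and $C''$ is defined in the same way from $c''_{i,m}$. Since $Tw_j=u(\xi^1_j)$, property (a) holds for any choice of the points.

3. We choose $\xi_1,\xi_2,\dots$ successively. Regard the $\xi_j^l$ as variables, ordered lexicographically by $(j,l)$. For a tame $X$-valued function $F$ of finitely many of them, let $P_n^L(F)$ be obtained from $\sigma_L(F)$ by substituting the chosen values of $\xi_1,\dots,\xi_n$ and taking $\Lim$ in the other variables.

Suppose $\xi_1,\dots,\xi_{n-1}$ have been chosen. Take an integer $M_n\ge M_{n-1}$, where $M_0=0$, so large that $\Sigma_{M_n}$ contains
\begin{itemize}
\item the finite dimensional space $T(Y_1\oplus\dots\oplus Y_{n-1})$, and
\item all possible values of $C'(a_j)+C''(a_j)$ with $j^-\le n$.
\end{itemize}
The second requirement involves only finitely many short functions, so it can be met. Put $L_n=4^n(n+(n+2)M_n)$.

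Introduce auxiliary variables $\zeta^1,\dots,\zeta^n\in\Omega$, placed after $\xi_n$. Consider the finite list of functions
$$
u(\omega),\quad\delta_i^{-1}c'_{i,m}(\xi_i,\omega),\quad\delta_i^{-1}c''_{i,m}(\xi_i,\omega),\quad R_{i,m}(\xi_i,\omega),
$$
where $1\le i\le n$, $m\in I_i$, and $\omega$ is any of the variables $\zeta^l$ or $\xi_j^l$ with $j\le n$. Let $\KK_n$ be the set of their linear combinations with coefficients of modulus at most $1$. It is compact in the uniform norm, and every $P_n^L$ is $1$-Lipschitz in this norm.

As a function of $\xi_n$, the quantity $P_n^L(F)$ is tame, and its $\Lim$ is $P_{n-1}^L(F)$. Applying (\ref{point}) to a finite net of $\KK_n$, we choose $\xi_n$ so that
\begin{equation}\label{step}
|P_n^L(F)-P_{n-1}^L(F)|\le\delta_n,\qquad F\in\KK_n,\quad0\le L\le L_n.
\end{equation}
This remains true when the auxiliary variables are renamed, in order, as any variables $\xi_j^l$ with $j>n$.

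4. We prove (b). Applying (\ref{step}) with $L=0$ for $\kappa\le n\le\nu$, we see that at the chosen points
$$
\|R_{\kappa,m}(\xi_\kappa,\xi_\nu^1)\|\le d^\kappa_m+3\delta_\kappa.
$$
The vector $T(r_{\kappa,m}+t_\nu w_\nu-\delta_\kappa z_{\nu,m})$ differs from $R_{\kappa,m}(\xi_\kappa,\xi_\nu^1)$ by $\delta_\kappa U(z_{\nu,m},\xi_\nu)$, which has norm at most $4\delta_\kappa$. Since $7\delta_\kappa\le2^{-\kappa}$, (b) holds with $e=t_\kappa w_\kappa-r_{\kappa,m}+\delta_\kappa z_{\nu,m}$.

5. Let $a$, $\kappa$, $\Gamma$ be as in (c). Let $\nu$ be a child of $\kappa$ such that the $z$-coordinates of $a_j$ vanish for every child $j$ of $\nu$, and let $b$ be the coordinate of $a$ at $w_\nu$. We prove that
\begin{equation}\label{key}
\sigma_\kappa(Ta)\ge q(a_\kappa,b)-2^{-\kappa}\Gamma.
\end{equation}
This is trivial if $\Gamma=0$, so we may assume $\Gamma=1$.

Remove from $Ta$ the summands $Ta_j$ with $j<\kappa$, and the summands $C'(a_j)+C''(a_j)$ with $j^-\le\kappa\le j$. Their sum lies in $\Sigma_{(\kappa+2)M_\kappa}$. We view what remains as a function of the variables. It is the sum of
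$$
F_\kappa=U(a_\kappa,\xi_\kappa)+bu(\xi_\nu^1)
$$
and of the following terms, to each of which we assign a rank:
\begin{itemize}
\item $U(a_j,\xi_j)$ for $j>\kappa$, with $a_\nu$ replaced by $a_\nu-bw_\nu$, of rank $j$;
\item $C'(a_j)$ for $j^->\kappa$, of rank $j^-$;
\item $C''(a_j)$ for $j^->\kappa$, of rank $j$.
\end{itemize}
Zero terms are omitted. At most $2\kappa$ different ranks occur, and all exceed $\kappa$. There are at most $2\kappa$ terms of the last two kinds. None of these involves $\xi_\nu$: indeed $j\ne\nu$ because $j^->\kappa$, and $j^-\ne\nu$ by our assumption.

For $n\ge\kappa$ let $F_n$ be the sum of $F_\kappa$ and all terms of rank at most $n$. Besides $\xi_1,\dots,\xi_n$, it involves only variables $\xi_j^1$ with $j>n$ and $a_j\ne0$. There are at most $\kappa\le n$ of these. So $F_n\in\KK_n$ up to renaming, and (\ref{step}) applies to it.

Let $n>\kappa$ and $L\le L_\kappa$. If $n$ is not a rank, then $F_n=F_{n-1}$, and
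\begin{equation}\label{norank}
P_{n-1}^L(F_{n-1})\le P_n^L(F_n)+\delta_n.
\end{equation}
If $n$ is a rank, form $\tilde F_n$ from $F_n$ by replacing each variable $\xi_n^l$ by $\tau\xi_n^l$, except that $\xi_\nu^1$ is left unchanged when $n=\nu$. This substitution preserves $F_\kappa$. Up to errors, it reverses the sign of each term of rank $n$ and preserves each term of smaller rank. For a term of the first kind, the error depends only on $\xi_n$ and has $\|\cdot\|_*=0$ by Lemma~\ref{odd}. For any other term it is uniformly at most $\delta_{j^-}\le\delta_\kappa$ by Lemma~\ref{corr}. Hence
$$
P_{n-1}^0\bigl(\tfrac12(F_n+\tilde F_n)-F_{n-1}\bigr)\le\kappa\delta_\kappa.
$$
Moreover $P_{n-1}^L(\tilde F_n)=P_{n-1}^L(F_n)$ by the invariance of $\Lim$. So (\ref{sub}) and (\ref{step}) give
\begin{equation}\label{rank}
P_{n-1}^{2L}(F_{n-1})\le P_{n-1}^L(F_n)+\kappa\delta_\kappa\le P_n^L(F_n)+\delta_n+\kappa\delta_\kappa.
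\end{equation}

Start with $L=\kappa+(\kappa+2)M_\kappa$ and with $n>\kappa$ beyond the support of $a$. Then $P_n^L(F_n)\le\sigma_\kappa(Ta)$ by (\ref{sub}). Descend to $F_\kappa$ using (\ref{norank}) and (\ref{rank}). The index $L$ doubles at most $2\kappa$ times, so it never exceeds $L_\kappa$. Finally apply (\ref{step}) to $F_\kappa$ with $n=\kappa$. For the last value of $L$ we obtain
\begin{align*}
q(a_\kappa,b)&\le\Lim\sigma_L(F_\kappa)=P_{\kappa-1}^L(F_\kappa)\\
&\le\sigma_\kappa(Ta)+2\kappa^2\delta_\kappa+\sum_{n\ge\kappa}\delta_n\le\sigma_\kappa(Ta)+2^{-\kappa}.
\end{align*}
This is (\ref{key}).

6. To prove (c), choose $\kappa'\ge\kappa$ with $|a_{\kappa'}|=\Gamma$, and a child $\nu$ of $\kappa'$ beyond the support of $a$. Then (\ref{key}), with $\kappa'$ in place of $\kappa$, gives
$$
\sigma_\kappa(Ta)\ge\sigma_{\kappa'}(Ta)\ge q(a_{\kappa'},0)-2^{-\kappa'}\Gamma\ge(1-2^{-\kappa})\Gamma.
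$$

In the situation of (d) we have $m<N_\nu$. Hence $E_{j,m}=\{0\}$ for every child $j$ of $\nu$, so (\ref{key}) applies. Also $V_{\nu,m}=\{0\}$, so $b=t_\nu=t'_\kappa$. Replacing the $z$- and $h$-coordinates of $a_\kappa$ by zeros leaves an element of $t_\kappa w_\kappa+V_{\kappa,m}$. By (\ref{erase}) and (\ref{carve}), $q(a_\kappa,b)\ge d^\kappa_m$, and (d) follows.
\end{proof}

\end{document}
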